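\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\prt}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Undular bores as small-dispersion limits of exact solutions of the Kaup-Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kaup-Boussinesq shallow water system with a small dispersion parameter $\ep$ is considered for smooth initial data whose two Riemann invariants are monotone and satisfy an explicit bound on their variation. Although the system is ill-posed, global solutions with positive depth are constructed which match the data up to $O(\ep^2)$. At every time and almost every position they are proved to differ by $O(\ep)$ from a Whitham-modulated finite-gap wave with explicit phases. The Gurevich-Pitaevskii problem is then solved for generic breaking without the simple-wave assumption, and the motion of both edges of the bore is found through order $t^2$.
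\end{abstract}

\section{Introduction}

A compression wave in shallow water steepens until its slope becomes infinite. If the dispersion is weak, the front is then replaced by an expanding zone of rapid oscillations, an undular bore. Gurevich and Pitaevskii (GP) \cite{GP} described this zone for the Korteweg-de Vries (KdV) equation as a periodic wave whose parameters obey the Whitham equations. Their description was later derived from exact solutions. Lax and Levermore \cite{LL} found the weak limit, and Deift, Venakides and Zhou \cite{DVZ} found the oscillations with their phase (see also \cite{GK}). Solvability of the modulation equations after breaking was proved in \cite{Tian} for KdV and in \cite{TY} for the defocusing nonlinear Schr\"odinger equation. The Toda lattice was treated in \cite{DM}.

For water waves travelling in both directions, the integrable model is the Kaup-Boussinesq (KB) system \cite{Kaup}
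\begin{equation}\label{KB}
h_t+(hu)_x+\tfrac14\ep^2u_{xxx}=0,\qquad u_t+uu_x+h_x=0 .
\end{equation}
At $\ep=0$ it has the Riemann invariants $\la_\pm=u/2\pm\sqrt h$. Its modulation theory was developed in \cite{EGP}. El, Grimshaw and Kamchatnov \cite{EGK} solved the GP problem in hodograph form for a cubic profile of $\la_+$, with $\la_-$ held constant. Subsequent work treated friction \cite{EGK2}, the opposite sign of dispersion \cite{CIKP} and generalized models \cite{GW}.

These works assume that the solution is a modulated wave. For (\ref{KB}) this assumption is delicate: short waves are unstable and the Cauchy problem is ill-posed \cite{ABM}, so a solution need not even exist until the breaking time. Nabelek and Zakharov \cite{NZ} introduced ``primitive'' solutions and gave numerical evidence that they can describe counter-propagating bores. We know of no published proof that a KB bore generated by wave breaking is a limit of exact solutions; see the survey \cite{KS}.

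In this paper we give such a proof, and let both invariants vary. We take bounded $C^\infty$ data $\la^0_\pm(x)$, $x\in\mathbb R$, each of which is either constant or has a nowhere vanishing derivative, and assume
\begin{equation}\label{H}
\sup\la^0_\pm-\inf\la^0_\pm<\inf\la^0_+-\sup\la^0_- .
\end{equation}
For a simple wave, (\ref{H}) says that the ratio of the extreme depths is less than 4. The class includes collisions of a bore with another bore or with a rarefaction wave. Theorem~\ref{T1} in Section 4 describes exact global solutions for such data, for all times and with any number of phases. Theorem~\ref{T2} in Section 5 solves the GP problem for generic breaking. As a special case it justifies the solution of \cite{EGK} near the breaking point and supplies its phase. It also shows that the variation of $\la_-$ displaces the edges at the same order as the bi-directional correction found there.

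As in \cite{LL,DVZ}, the solutions are specified by WKB spectral data and analysed through a variational problem. The other tools are the steepest descent method \cite{DKMVZ} in its $\db$ form \cite{MM}, and the theory of the thin obstacle problem.

\section{Exact solutions of the Kaup-Boussinesq system}

\subsection{Finite-gap waves}

We write the finite-gap waves of \cite{MY} in a real form. Let $\la_1<\dots<\la_{2g+2}$ and $P(z)=\prod(z-\la_i)$. The set $E=\{\la\in\mathbb R:P\le0\}$ consists of $g+1$ bands, separated by the gaps $(\la_{2k},\la_{2k+1})$. The root $\sqrt P\sim z^{g+1}$ is taken analytic off $E$. Let $\omega_k$ be the bounded harmonic function off $E$ which equals 1 on the bands to the right of the $k$th gap and 0 on the others.

Choose a point $\mu_j$ in each closed gap and a sign $s_j=\pm1$, the sign being ignored at the ends of the gap. By the real Jacobi inversion theorem \cite{SY,KMo}, for any real $\delta_k$ exactly one such choice satisfies
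\begin{equation}\label{abel}
\sum_{j=1}^g s_j\,\omega_k(\mu_j)\equiv\delta_k\pmod 2,\qquad k=1,\dots,g .
\end{equation}
The wave with phases $\delta_k$ is
\begin{equation}\label{trace}
u=\sum\la_i-2\sum\mu_j,\qquad h=\tfrac12\sum\la_i^2-\sum\mu_j^2-\tfrac14u^2 ,
\end{equation}
or equivalently
\begin{equation}\label{Gamma}
\Gamma(z):=\frac{\prod(z-\mu_j)}{\sqrt{P(z)}}=\frac1z+\frac{u}{2z^2}+\frac{2h+u^2}{4z^3}+\dots
\end{equation}
For $g=0$ this is the state with $\la_-=\la_1$, $\la_+=\la_2$. For $g=1$ put
\[
V=\frac12\sum\la_i,\qquad L=\int_{\la_2}^{\la_3}\frac{d\la}{\sqrt{|P|}},\qquad
m=\frac{(\la_3-\la_2)(\la_4-\la_1)}{(\la_4-\la_2)(\la_3-\la_1)} .
\]
Then $\omega_1(\mu)=L^{-1}\int_{\la_2}^\mu|P|^{-1/2}d\la$. With $\delta_1=1+2\vartheta/L$, Eq.~(\ref{abel}) gives the periodic wave used in \cite{EGK},
\begin{equation}\label{cnoidal}
\mu=\frac{\la_3(\la_4-\la_2)-\la_4(\la_3-\la_2)\,\sn^2}{\la_4-\la_2-(\la_3-\la_2)\,\sn^2},\qquad
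\sn=\sn\big(\sqrt{(\la_4-\la_2)(\la_3-\la_1)}\,\vartheta,m\big).
\end{equation}

\subsection{A class of global solutions}

Let $Q$ and $w_0>0$ be smooth real functions on a compact interval $I$, and put
\[
\theta(\la)=Q(\la)+x\la-t\la^2,\qquad w=w_0\,e^{-2\theta/\ep}.
\]
Let $\alpha_0,\alpha_1,\alpha_2$ be piecewise smooth functions of $\la$ with values in $[0,1]$, equal to $1,0,0$ outside $I$. We require $\alpha_0^2+\alpha_1\alpha_2=1$, and $\alpha_1>0$ on some interval. We seek a matrix $Y(z)$ such that $Y-\Id$ is the Cauchy integral of a function in $L^2(I)$ and the boundary values satisfy
\begin{equation}\label{RH}
Y_+=Y_-\begin{pmatrix}\alpha_0&\alpha_1w\\-\alpha_2/w&\alpha_0\end{pmatrix}.
\end{equation}
Jumps of this kind, and their reduction to singular integral equations, come from the theory of primitive solutions \cite{DZZ,NZ}.

Put $k_1^2=\alpha_1w/(1+\alpha_0)$ and $k_2^2=\alpha_2w^{-1}/(1+\alpha_0)$. For a row $(y_1,y_2)$ of $Y$ with limit $(c_1,c_2)$ at infinity, put $\xi_j=k_j(y_{j+}+y_{j-})$. Then (\ref{RH}) says that the jump of this row is $(-k_2\xi_2,k_1\xi_1)$. By the Plemelj formulas the problem is equivalent to
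\[
\xi_1+k_1\mathcal Sk_2\xi_2=2c_1k_1,\qquad \xi_2-k_2\mathcal Sk_1\xi_1=2c_2k_2,
\]
where $\mathcal Sf=(\pi i)^{-1}\mathrm{p.v.}\!\int f(s)\,ds/(s-\la)$ is self-adjoint. The operator on the left is the identity plus a bounded skew-adjoint operator, so it is invertible. Hence $Y$ exists, is unique, and is real-analytic in $(x,t)\in\mathbb R^2$. Liouville's theorem gives $\det Y=1$.

For the first row, uniqueness shows that $\xi_1$ is real and $\xi_2$ is imaginary. The jump of $Y_{11}Y_{12}$ is therefore $\frac12(\xi_1^2-\xi_2^2)=\frac12|\xi|^2\not\equiv0$, and
\begin{equation}\label{nu}
Y_{11}Y_{12}=C(x,t)\int_I\frac{d\nu(\la)}{z-\la},\qquad C\ne0,
\end{equation}
with an absolutely continuous probability measure $\nu$. We define
\begin{equation}\label{uh}
u^\ep=2\int\la\,d\nu,\qquad h^\ep=2\int(\la-u^\ep/2)^2\,d\nu .
\end{equation}
Thus $u^\ep/2\in I$ and $0<h^\ep\le|I|^2/2$ everywhere.

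To verify (\ref{KB}), write $\mathcal M=Y\sigma_3Y^{-1}=\left(\begin{smallmatrix}\mathsf a&\mathsf b\\ \mathsf c&-\mathsf a\end{smallmatrix}\right)$, $\sigma_3=\mathrm{diag}(1,-1)$, and let a subscript $k$ denote the coefficient of $z^{-k}$. The jump of $Ye^{-(xz-tz^2)\sigma_3/\ep}$ does not depend on $x,t$. So, by Liouville's theorem,
\[
\ep\mathcal M_x=-[z\sigma_3+\mathcal M_1,\mathcal M],\qquad
\ep\mathcal M_t=[z^2\sigma_3+z\mathcal M_1+\mathcal M_2,\mathcal M].
\]
Put $q=\mathsf b_1$, $r=\mathsf c_1$. From $\mathcal M^2=\Id$ we have $\mathsf a_1=0$, $\mathsf a_2=-qr/2$, and comparison of coefficients yields
\[
\mathsf b_2=-\tfrac\ep2q_x,\qquad 2\mathsf b_3=\tfrac{\ep^2}2q_{xx}-q^2r=\ep q_t,\qquad
-\ep r_t=\tfrac{\ep^2}2r_{xx}-qr^2 .
\]
Since $\mathsf b=-2Y_{11}Y_{12}$, we have $q\ne0$, and (\ref{uh}) gives
\[
u=-\ep q_x/q,\qquad h+\tfrac12u^2=\ep q_t/q,\qquad n:=h+\tfrac\ep2u_x=-qr .
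\]
The first two relations give the second equation of (\ref{KB}). The equations for $q,r$ give $n_t+(un)_x+\frac\ep2n_{xx}=0$, which becomes the first equation after elimination of $u_t$.

\section{Whitham equations and their solution for all times}

\subsection{Spectral data and the variational problem}

Fix an arbitrarily large $R$. Put $I_\pm=\la^0_\pm([-R-1,R+1])$, let $I_0$ be the closed interval between them, and let $I=I_-\cup I_0\cup I_+$. If $\la^0_\pm$ is constant, $I_\pm$ is a point. We call it a \emph{fixed edge}, and statements about that $I_\pm$ are then omitted. Otherwise we put $\sigma=-\mathrm{sign}\,\prt_x\la^0_\pm$ on $I_\pm$.

We write $z=\la+iy$ and $\langle f_1,f_2\rangle=\iint\nabla f_1\cdot\nabla f_2\,d\la\,dy$. Given $Q$, let $U(z;x,t)$ minimize $\langle U,U\rangle$ over real $H^1$ functions on the Riemann sphere for which $\varphi=\theta-U$ satisfies
\begin{equation}\label{constr}
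\varphi=0\ \text{ on }I_0,\qquad \sigma\varphi\ge0\ \text{ on }I_\pm .
\end{equation}
This is a coercive problem on a closed convex set. Its solution is unique, even in $y$ and harmonic off $I$, and is characterized by $\langle U,f-U\rangle\ge0$ for all admissible $f$. A change of $(x,t)$ translates the convex set, so $U$ is continuous in $(x,t)$ with values in $H^1$.

Near an interior point of $I_\pm$ this is a thin obstacle problem with a smooth obstacle. Solutions of that problem are $C^1$ up to the axis from either side \cite{Caf,Gui}. With $\rho=\pi^{-1}\prt_yU(\la+i0)$, the variational inequality takes the form
\begin{equation}\label{compl}
\sigma\rho\ge0,\qquad \varphi\rho=0\qquad\text{on }I_\pm .
\end{equation}

We now choose $Q$. Let $p(z;x)=\sqrt{(z-\la^0_-(x))(z-\la^0_+(x))}\sim z$, and let $f_\pm$ be the inverse functions of $\la_\pm^0$. For $\la\in I_\pm$ put
\begin{equation}\label{wkb}
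\Phi^0(\la;x)=\int_{f_\pm(\la)}^xp(\la+i0;x')\,dx',\qquad \varphi^0=\re\Phi^0,\qquad \pi\rho^0=\im\prt_\la\Phi^0 .
\end{equation}
The substitution $x'=f_\pm+s(x-f_\pm)$ shows that $\Phi^0$ is $(\la-\la^0_\pm(x))^{3/2}$ times a smooth nonvanishing function. By (\ref{H}), the midpoint $(\la^0_-+\la^0_+)/2$ always lies inside $I_0$. Hence, on $I_\pm$, we have $\varphi^0=0$, $\sigma\rho^0>0$ inside the band $[\la^0_-(x),\la^0_+(x)]$, and $\rho^0=0$, $\sigma\varphi^0>0$ outside it.

Put $\varphi^0=0$ on $I_0$. Continue $\rho^0(\cdot\,;0)$ smoothly over $I_0$ so that it has zero integral over $I$ and vanishes near any fixed edge. Define
\begin{gather*}
U^0(z;x)=\int_I\ln|z-s|\,\rho^0(s;0)\,ds+\re\int_0^x\big(z-p(z;x')\big)\,dx',\\
Q(\la)=\varphi^0(\la;0)+U^0(\la;0).
\end{gather*}
Then $Q+x\la-U^0=\varphi^0(\cdot\,;x)$ on $I$, and $\prt_yU^0=\pi\rho^0(\cdot\,;x)$ on $I_\pm$. These identities show that $Q$ is smooth away from $\la^0_\pm(x)$. As $x$ can be varied, $Q$ is smooth on $I$ (at a fixed edge this is clear from its definition). They also show that $U^0$ satisfies (\ref{constr}) and (\ref{compl}). So $U(z;x,0)=U^0(z;x)$ for $|x|\le R$.

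\subsection{Monotonicity}

Write $(x_1,t_1)\prec(x_2,t_2)$ if the differences $\Delta x=x_2-x_1$, $\Delta t=t_2-t_1$ satisfy $\Delta x>0$ and $\Delta x\ge c|\Delta t|$. We claim that there are $c,c'>0$, independent of $R$, such that for these pairs of points, in the interior of $I_+$,
\begin{equation}\label{mono}
\varphi_2\ge\varphi_1,\qquad\text{and}\qquad \rho_1-\rho_2\ge c'\Delta x\ \text{ wherever }\varphi_2=\varphi_1 .
\end{equation}
By the symmetry $(\la,x)\to(-\la,-x)$, the same then holds on $I_-$ with the indices of $\varphi$ and $\rho$ interchanged.

Let $[a,b]=I_0\cup I_+$, $\la_c=(a+b)/2$, $p_*=\sqrt{(z-a)(z-b)}$, and
\[
\eta=\re(z\Delta x-z^2\Delta t),\qquad \Pi=\re\big[(\Delta x-(z+\la_c)\Delta t)\,p_*\big].
\]
The function $\eta-\Pi$ is bounded and harmonic off $[a,b]$. On $[a,b]$ we have $\Pi=0$ and
\begin{equation}\label{group}
\prt_y\Pi(\la+i0)=\frac{\la-\la_c}{|p_*|}\Big[\Delta x-\Big(\la+\la_c-\frac{|p_*|^2}{\la-\la_c}\Big)\Delta t\Big].
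\end{equation}
By (\ref{H}), $\la-\la_c$ has a positive lower bound on $I_+$, independent of $R$. So for large $c$ we have $\prt_y\Pi\ge\pi c'\Delta x$ on $I_+$ and $\Pi\le0$ on $I_-$. We also take $c>2\sup|\la^0_\pm|$, which exceeds the characteristic speeds.

Put $d=U_2-U_1-\eta+\Pi$ and $d^+=\max(d,0)$. On $I$ we have $d=\varphi_1-\varphi_2+\Pi\le\varphi_1-\varphi_2$. Thus $U_2-d^+$ and $U_1+d^+$ are admissible in their respective problems, and $\langle U_2-U_1,d^+\rangle\le0$. Since $d^+=0$ on $I_0$, Green's formula gives
\[
\langle\eta-\Pi,d^+\rangle=2\int_{I_+}d^+\,\prt_y\Pi\,d\la\ge0 .
\]
Hence $\langle d^+,d^+\rangle\le0$, and $d\le0$ everywhere. On $I_+$ this says $\varphi_2\ge\varphi_1$. At a point of equality $d$ has a maximum, so $\pi(\rho_2-\rho_1)+\prt_y\Pi=\prt_yd\le0$. This proves (\ref{mono}).

If $(x_1,t_1)\prec(x,t)\prec(x_2,t_2)$, then at interior points of $I_\pm$
\begin{equation}\label{sand}
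\varphi_1=\varphi_2=0\ \Rightarrow\ \sigma\rho>0,\qquad\quad \rho_1=\rho_2=0\ \Rightarrow\ \sigma\varphi>0 .
\end{equation}
Indeed, in the first case $\varphi=0$ and $\rho$ lies strictly between $\rho_1$ and $\rho_2$. In the second case $\varphi=0$ would force one of $\varphi_1,\varphi_2$ to vanish, and (\ref{mono}) would give $\sigma\rho<0$.

From now on $(x,t)$ lies in
\[
\mathcal D_R=\{|x|+c|t|<R\},
\]
and $E$ is the zero set of $\varphi$. The set $\la^0_\pm(\{R\le|x'|<R+1\})$ consists of an inner margin of $I_\pm$, adjacent to $I_0$, and an outer margin. Applying (\ref{sand}) with the points $(\mp R,0)$, we find $\sigma\rho>0$ on the inner margins and $\sigma\varphi>0$ on the outer ones.

Enlarging $R$, or changing the continuation of $\rho^0$, adds to $Q$ the potential of a density on $I_0$ with zero integral. By the same use of (\ref{sand}), the new set $E$ lies between $I_0$ and $I$. By uniqueness, the same potential is then added to $U$. Thus $E$, and the functions $\varphi$, $\rho$ and
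\[
\Theta(\la)=\int_\la^\infty\rho(s)\,ds
\]
on $I_\pm$, depend only on the initial data. In particular, the strict inequalities on the margins hold up to the ends of $I_\pm$.

\subsection{Regular points}

Put $G=U_\la-iU_y$, so that $\theta'-G_+=\varphi'+i\pi\rho$. By (\ref{compl}), $\varphi'\rho=0$, and hence
\[
Z:=(\theta'-G_\pm)^2=\varphi'^2-\pi^2\rho^2\qquad\text{in the interior of }I_\pm .
\]
For analytic fields this function was used in \cite{DKM}. Here and below, a smooth function of $\la$ is continued off the axis almost analytically, that is, with $\db$-derivative $O(|y|^k)$ for every $k$. Then $Z=(\theta'-G)^2$ is continuous across the axis and $\db Z=2(\theta'-G)\db\theta'$. Since $|G^{(k)}|\le C_k\|G\|_{L^2}|y|^{-k-1}$, the right-hand side is $C^\infty$. Interior estimates for $\db$ show that $Z$ is $C^\infty$, and that all its derivatives are continuous in $(x,t)$. In particular $G$ is locally bounded, so $\varphi$ is continuous in $(\la,x,t)$.

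We call $(x,t)$ \emph{singular} if $Z=Z'=0$ at some point of $E$ inside $I_\pm$, and \emph{regular} otherwise. Such a point of $E$ cannot lie in a margin, so the singular set is closed.

Points with $Z<0$ belong to $E$, and points with $Z>0$ do not, because $\varphi'=0$ on $E$. At a regular $(x,t)$, therefore, $E$ is a finite union of bands. The edges which are not fixed (the \emph{moving} edges) are simple zeros of $Z$. On $I_\pm$ we have $\sigma\rho>0$ inside the bands and $\sigma\varphi>0$ outside them. The number $g$ of gaps is locally constant and the edges are continuous.

We now show that singular points are rare. The use of a monotone family for this purpose follows \cite{KM,FR}; see also \cite{CF}. First, $Z''\ge0$ at a multiple zero $\la_*$ of $Z$. Otherwise $\varphi$ would vanish near $\la_*$, so that $\rho$ would be smooth there, and yet $\sigma\rho\sim C|\la-\la_*|$ with $C>0$. Consequently $-Z\le C|\la-\la_*|^3$.

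Fix $t$, and let $x_1<x_2$ be singular, with multiple zeros $\la_{*1},\la_{*2}\in I_+$. If $\sigma=1$, then $\varphi_2(\la_{*2})=0$ implies $\varphi_1(\la_{*2})=0$, and (\ref{mono}) gives
\[
c'(x_2-x_1)\le\rho_1(\la_{*2})\le C|\la_{*2}-\la_{*1}|^{3/2}.
\]
The cases $\sigma=-1$ and $I_-$ differ only by an interchange of indices. Dividing $I_\pm$ into $n$ equal parts, we cover the singular values of $x$ by $2n$ sets of diameter $O(n^{-3/2})$. So for every $t$ they form a set of Hausdorff dimension at most $2/3$.

\subsection{Modulation equations}

The following argument is that of \cite{FFM,Kr}. For arbitrary bands and a smooth $f$, consider the bounded harmonic function equal to $f$ on $E$. Its complex gradient is
\[
G_f=\frac1{\sqrt P}\Big[\frac1{\pi i}\int_E\frac{f'(s)\sqrt{P}_+(s)}{s-z}\,ds+\text{a polynomial of degree}<g\Big],
\]
where the polynomial is fixed by the vanishing of the integrals of $f'-G_f$ over the gaps. Subtracting $f'(\la)$ from $f'(s)$ in the integral, we see that $T_f=(f'-G_{f+})\sqrt P_+$ is smooth in $\la$ and in the edges. With $\prt_j=\prt/\prt\la_j$,
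\begin{equation}\label{rauch}
\prt_j\big(T_f/\sqrt P\big)=T_f(\la_j)\,\Omega_j ,
\end{equation}
where $\Omega_j$ does not depend on $f$. Indeed, for polynomial $f$ the left-hand side is an Abelian differential with zero gap periods. Its only pole is the double pole $T_f(\la_j)/(2(\la-\la_j)\sqrt P)$, and this determines it. The general case follows by approximation.

Write $T=T_\theta=T_Q+xT_1-tT_2$, where $T_k$ corresponds to $f=\la^k$. At a regular point $Z=T^2/P$, so $T(\la_i)=0\ne T'(\la_i)$ at each moving edge. By (\ref{rauch}), the Jacobian of the equations $T(\la_i)=0$ with respect to these edges is $\mathrm{diag}(\frac12T'(\la_i))$. Hence the edges are smooth in $(x,t)$, and
\begin{equation}\label{deriv}
\prt_x\la_i=-2T_1(\la_i)/T'(\la_i),\qquad \prt_t\la_i=2T_2(\la_i)/T'(\la_i).
\end{equation}
On the bands in $I_\pm$ we have $|T_1/\sqrt P|=\pi|\rho_x|\ge\pi c'$ by (\ref{mono}), so $T_1(\la_i)\ne0$. We obtain the Whitham equations
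\begin{equation}\label{whit}
\prt_t\la_i+v_i\,\prt_x\la_i=0,\qquad v_i=T_2(\la_i)/T_1(\la_i).
\end{equation}
For $g=0$ we have $T_1=\la-\frac12(\la_1+\la_2)$, and (\ref{whit}) are the shallow water equations, with velocities $\frac12(3\la_\pm+\la_\mp)$.

Let $\Theta_k$ be the value of $\Theta$ in the $k$th gap. For $g=1$, the normal derivative of $\omega_1$ is $1/(L\sqrt{|P|})$ on the left band and $-1/(L\sqrt{|P|})$ on the right one. Green's formula for $U$ and $\omega_1$, with the polynomial terms evaluated by residues, gives
\begin{equation}\label{W}
\Theta_1=\frac{W-x+Vt}{L},\qquad
W=\frac1\pi\Big(\int_{\la_1}^{\la_2}-\int_{\la_3}^{\la_4}\Big)\frac{Q(\la)\,d\la}{\sqrt{|P(\la)|}} .
\end{equation}
By (\ref{rauch}), $\prt_i\Theta_1$ is $T(\la_i)$ times a factor independent of $\theta$. The factor is not zero, since $\prt_iV\ne0$. So the equations $T(\la_i)=0$ take the hodograph form of \cite{Tsarev,EGK},
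\begin{equation}\label{hod}
x-v_it=w_i,\qquad v_i=\Big(1-\frac L{\prt_iL}\prt_i\Big)V,\qquad w_i=\Big(1-\frac L{\prt_iL}\prt_i\Big)W .
\end{equation}

\section{The small-dispersion limit}

\subsection{Choice of the solution and the model problem}

We use (\ref{RH}) with the function $Q$ of Section 3.1. Let $\chi$ be a smooth cutoff which vanishes near $I_0$ and rises to 1 within the inner margins. Let $\chi_1$ fall from 1 to 0 within the outer margins. We take
\[
(\alpha_0,\alpha_1,\alpha_2)=\begin{cases}(0,1,1)&\text{on }I_0,\\
(\chi,\ \chi_1,\ 1-\chi^2)&\text{on }I_\pm\text{ if }\sigma=1,\\
(\chi,\ 1-\chi^2,\ \chi_1)&\text{on }I_\pm\text{ if }\sigma=-1,\end{cases}
\]
and $\ln w_0=-\int\ln|\la-s|\,\varsigma(s)\,ds$, where $\varsigma$ is a smooth probability density supported inside $I_0$. This $w_0$ will remove the $O(\ep)$ error from the initial data. That matters, because an $O(\ep)$ change of the data can shift the phases by $O(1)$.

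Let $(x,t)$ be regular. Put
\[
\mathfrak g(z)=\frac{U(\infty)}\ep+\int\ln(z-s)\Big(\frac{\rho(s)}\ep+\frac{\varsigma(s)}2\Big)ds,\qquad
\widetilde Y=e^{U(\infty)\sigma_3/\ep}\,Y\,e^{-\mathfrak g\sigma_3}.
\]
As $\int\rho=0$, we have $\widetilde Y=(\Id+O(1/z))z^{-\sigma_3/2}$ at infinity. Its jump matrix on $\mathbb R$ is
\[
\widetilde J=\begin{pmatrix}\alpha_0\tau&\alpha_1e^{-2\varphi/\ep}\\-\alpha_2e^{2\varphi/\ep}&\alpha_0/\tau\end{pmatrix},\qquad
\tau=(-1)^\iota e^{-2\pi i\Theta/\ep},
\]
where $\iota=1$ to the left of $I_0$ and $\iota=0$ to the right of it.

Let $N$ have the same behaviour at infinity, with the jump $J_N=J_0:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on $E$ and $J_N=\tau^{\sigma_3}$ on $\mathbb R\setminus E$. Multiplication on the right by $e^{\mathfrak g_E\sigma_3/2}$, where $\mathfrak g_E$ is the complex Green function of $E$ with pole at infinity, reduces this to the standard model problem. That problem is normalized to a constant at infinity and has constant diagonal unitary jumps on the gaps. For all such jumps it has a unimodular solution with at most fourth-root singularities \cite{DKMVZ,KMo}. Thus $\det N=1$ and $N=O(|P|^{-1/4})$ on bounded sets, uniformly in the phases and locally uniformly in the edges.

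We need only the first row of $N$. Solve (\ref{abel}) with
\begin{equation}\label{phases}
\delta_k=g-k+1+\iota_k-2\Theta_k/\ep ,
\end{equation}
where $\iota_k$ is the value of $\iota$ in the $k$th gap. Let $\mathcal G$ be the Green function of the complement of $E$. Let $\Lambda$ be analytic in each half-plane, real for large positive $z$, with $\re\Lambda=\frac12\sum s_j\mathcal G(z,\mu_j)$. We claim that
\begin{equation}\label{row}
(N_{11},N_{12})=e^{-\Lambda(\infty)}\,\Gamma^{1/2}\,(e^{\Lambda},\,ie^{-\Lambda}).
\end{equation}
On $E$ we have $\arg\Gamma_\pm=\mp\pi/2$ and $\Lambda_+=-\Lambda_-$, which gives the jump $J_0$. In the $k$th gap
\[
\arg\Gamma_+=-\pi\,1_{\la>\mu_k},\qquad 2\,\im\Lambda_+=\pi\sum_js_j\big(\omega_k(\mu_j)-1_{\la<\mu_j}\big).
\]
The sum of these is $\pi(\delta_k+g-k+1)$ modulo $2\pi$, which gives the jump $\tau^{\sigma_3}$. For $\la<\la_1$ the jump is $-\Id$, as required. So the right-hand side of (\ref{row}), multiplied by $N^{-1}$, is entire and tends to $(1,0)$. This proves the claim.

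\subsection{Error estimate}

We construct a matrix $F$, smooth off $\mathbb R$ and equal to $\Id$ for large $z$, such that
\begin{equation}\label{F}
J_NF_+=F_-\widetilde J .
\end{equation}
Then $NF$ has exactly the jump of $\widetilde Y$. Outside a compact subset of the interiors of $I_\pm$ we have $\widetilde J=J_N$. We cover this subset by finitely many small discs centred on the axis, and solve (\ref{F}) in each. It suffices to take $\sigma=1$, since conjugation by $J_0$ exchanges the two cases. It also suffices to treat right ends of bands, since $z\to-z$ with conjugation by $\sigma_3$ exchanges the two ends. Write $\mathcal L(a)=\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$.

\emph{Inside a band}, $\widetilde J=\mathcal L(\chi/\tau)J_0\mathcal L(\chi\tau)$. We take $F=\mathcal L(\pm\chi\tau^{\pm1})$ for $\pm y>0$, with the continuation of $\chi$ supported over $\mathrm{supp}\,\chi$. Since $\Theta'=-\rho<0$, we have $|\tau^{\pm1}|\le e^{-C|y|/\ep}$. Hence $\db F=O(\ep^k)$ for every $k$.

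\emph{Outside the bands} we take $F=J_N^{-1}\widetilde J(\re z)$ for $y>0$ and $F=\Id$ for $y<0$. As $\varphi>0$, both $F-\Id$ and $\db F$ are exponentially small.

\emph{At a moving edge} $b$ the zero of $Z$ is simple. So $\varphi-i\pi(\Theta-\Theta(b))=\frac23\zeta_+^{3/2}$, with $\zeta$ real and smooth, $\zeta(b)=0$, $\zeta'(b)>0$. We use the Airy matrix of \cite{DKMVZ}. Let $a_k(\xi)=e^{2\pi ik/3}\mathrm{Ai}(e^{2\pi ik/3}\xi)$. Put $a_*=-a_2$ for $\im\xi>0$, $a_*=a_1$ for $\im\xi<0$, and
\[
\mathcal A(\xi)=\sqrt\pi\begin{pmatrix}1&-i\\-i&1\end{pmatrix}\xi^{\sigma_3/4}
\begin{pmatrix}a_0&a_*\\-ia_0'&-ia_*'\end{pmatrix}e^{\frac23\xi^{3/2}\sigma_3}.
\]
Then $\det\mathcal A=1$. The identity $a_0+a_1+a_2=0$ shows that (\ref{F}) is solved by
\[
F=\tau(b)^{\mp\sigma_3/2}\,\mathcal A\big(\ep^{-2/3}\zeta(z)\big)\,\tau(b)^{\pm\sigma_3/2},\qquad \pm y>0 .
\]
The fourth-root singularities of $N$ and $F$ cancel, so $NF$ is bounded at $b$. The Airy expansions, which may be differentiated, give
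\[
\mathcal A=\Id+A_1\xi^{-3/2}+O(\xi^{-3}),\qquad A_1=\frac1{48}\begin{pmatrix}1&6i\\6i&-1\end{pmatrix},\qquad|\arg\xi|\le\frac{2\pi}3 .
\]
For $\pm\arg\xi\ge2\pi/3$ this is multiplied on the right by $\mathcal L(\pm e^{\frac43\xi^{3/2}})$. Let $B=\zeta^{-3/2}\tau(b)^{\mp\sigma_3/2}A_1\tau(b)^{\pm\sigma_3/2}$. Since $\db\zeta=O(|y|^k)$ for every $k$, we obtain throughout the disc
\[
\db F\,F^{-1}=\ep\,\db B+O(\ep^2|y|),\qquad \db B=O(|y|).
\]
Here the region $|\xi|\le1$ and the factor $\mathcal L$ contribute only $O(\ep^k|y|)$.

Condition (\ref{F}) is linear. We may therefore join the local solutions $F_i$, together with $F_0=\Id$, by a partition of unity: $F=\sum\gamma_iF_i$. Near each edge only one $\gamma_i$ is taken nonzero. On the overlaps $F_i=(\Id+\ep B_i+O(\ep^2))F_*$, with $B_i=0$ except in the edge discs. The common bounded factor $F_*$ is the band solution near a band, and $\Id$ elsewhere. Using $\sum\db\gamma_i=0$, we find
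\begin{equation}\label{dbarF}
\mathcal F:=\db F\,F^{-1}=\ep\,\db\Big(\sum\gamma_iB_i\Big)+O(\ep^2|P|)=O(\ep|P|).
\end{equation}
The support of $\mathcal F$ lies in a fixed compact set.

The matrix $\mathcal R=\widetilde Y(NF)^{-1}$ has equal, locally integrable boundary values on $\mathbb R$, and tends to $\Id$. So it satisfies $\db\mathcal R=-\mathcal R\,N\mathcal FN^{-1}$ in the whole plane, with a compactly supported coefficient of size $O(\ep)$. Inverting $\db$ by the Cauchy transform shows that $\mathcal R$ is continuous and $\mathcal R=\Id+O(\ep)$. By (\ref{row}), on a large circle,
\[
\widetilde Y_{11}\widetilde Y_{12}=ie^{-2\Lambda(\infty)}\,\Gamma+O(\ep),
\]
and $\Lambda(\infty)$ is bounded. Comparison of (\ref{nu}) with (\ref{Gamma}) now gives (\ref{trace}) for $u^\ep,h^\ep$, with error $O(\ep)$.

For $g=0$ the error is smaller. Let $(\psi_1,\psi_2)$ be the first row of $\mathcal RN$. The function $\sqrt P\,\psi_1\psi_2$ is bounded, has no jump, and satisfies
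\[
\db\big(\sqrt P\,\psi_1\psi_2\big)=-\sqrt P\,\big(\psi_1\psi_2\,\mathrm{tr}\,\mathcal F+\mathcal F_{12}\psi_1^2+\mathcal F_{21}\psi_2^2\big).
\]
By (\ref{row}), $\sqrt P(\psi_1^2+\psi_2^2)=O(\ep)$ on the support of $\mathcal F$. Also $\tau=\pm1$ at the edges, so the matrices $B_i$ in (\ref{dbarF}) are symmetric and traceless. The right-hand side is therefore $O(\ep^2)$. Hence $\sqrt P\,\psi_1\psi_2$ differs by $O(\ep^2)$ from a constant close to $i$, and the error in (\ref{trace}) is $O(\ep^2)$.

By Section 3.3 all these estimates are locally uniform in $(x,t)$. We have proved the following.

\begin{theorem}\label{T1}
Let $\la^0_\pm$ be smooth and bounded, each constant or with nowhere vanishing derivative, and let (\ref{H}) hold. For every $R$ and $\ep>0$, formula (\ref{uh}) gives a real-analytic solution of (\ref{KB}) on the whole $(x,t)$ plane, with $h^\ep>0$ and with bounds independent of $\ep$ and $R$.

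The regular set is open. For every $t$, the singular values of $x$ form a set of Hausdorff dimension at most $2/3$. Uniformly on compact subsets of the regular part of $\mathcal D_R$, the solution equals the finite-gap wave (\ref{abel}), (\ref{trace}) with the phases (\ref{phases}), up to $O(\ep)$. The band edges satisfy the Whitham equations (\ref{whit}). Neither the edges nor the phases depend on $R$.

Where $g=0$ the error is $O(\ep^2)$. In particular, the initial data are attained up to $O(\ep^2)$, locally uniformly for $|x|<R$.
\end{theorem}

For $g=1$ the wave is (\ref{cnoidal}), and by (\ref{W}) its phase is
\begin{equation}\label{phase1}
\vartheta=\frac{x-Vt-W}{\ep}+\frac{\iota_1L}2 .
\end{equation}
Thus, as for KdV \cite{GK}, the potential $W$ of the hodograph solution also fixes the positions of the crests. If $R$ is allowed to grow sufficiently slowly as $\ep\to0$, one family of solutions serves on all compact sets of regular points, at the cost of a factor $|\ln\ep|$ in the errors.

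\section{The Gurevich-Pitaevskii problem for a general flow}

\subsection{Smooth flow and wave breaking}

Suppose that the dispersionless solution is continuous in a triangle $|x-x_b|\le c(t_b-t)$, $t\ge0$, contained in $\mathcal D_R$, and smooth except possibly at the apex. The base is regular by (\ref{wkb}). Consider a singular point $(x,t)$ of the triangle with the least $t$. At earlier times $g=0$, and the edges coincide with $\la_\pm$ by (\ref{whit}). Apply (\ref{sand}) with the points $(x\mp c\delta,t-\delta)$ and let $\delta\to0$. This shows that at $(x,t)$ the inequalities $\sigma\rho>0$ inside the band and $\sigma\varphi>0$ outside it still hold. So the multiple zero of $Z$ is an edge, and by (\ref{deriv}) the corresponding gradient is unbounded. Thus the smooth flow is valid, with error $O(\ep^2)$, until it breaks.

Let $\prt_x\la_+$ blow up at the apex while $\prt_x\la_-$ stays bounded. Then $T'(\la_-)\ne0$, and $T_1(\la_+)=\sqrt h\ne0$. Near the apex we can therefore solve the one-band equations $T(\la_\pm)=0$ for smooth functions
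\[
x=X(\beta,t),\qquad \la_-=A(\beta,t),\qquad\text{where }\beta=\la_+ .
\]
(For a fixed edge, $A$ is constant and only one equation is used.) These functions continue the flow as a multi-valued solution. By (\ref{deriv}),
\begin{equation}\label{XA}
X_t=\tfrac12(3\beta+A),\qquad A_\beta=X_\beta\,\prt_x\la_-,\qquad A_t=(\beta-A)\,\prt_x\la_- .
\end{equation}
The breaking is called \emph{generic} if $X_\beta=X_{\beta\beta}=0$ and $X_{\beta\beta\beta}<0$ at the apex.

We move the apex to $x=t=0$, make $\la_+=0$ there by a Galilean transformation, and rescale $x,t,\ep$ by a common factor, so that
\begin{equation}\label{norm}
X(\beta,0)=-\beta^3+D\beta^4+O(\beta^5).
\end{equation}
Let $\la_0<0$ and $\kappa$ be the values of $\la_-$ and $\prt_x\la_-$ at the apex. From (\ref{XA}), with $\varrho=|\beta|+|t|^{1/2}$, we obtain $A=\la_0-\kappa\la_0t+O(\varrho^3)$ and
\begin{equation}\label{X}
X=\tfrac12(3\beta+\la_0)t-\beta^3+D\beta^4-\tfrac14\kappa\la_0t^2+O(\varrho^5).
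\end{equation}
In particular $\la_+$ decreases with $x$ before breaking, so $\sigma=1$ on $I_+$.

\subsection{Existence of the undular bore}

For small $b,t$ consider the one-band function with $x=X(b,t)$ and band $[A(b,t),b]$. It is the minimizer exactly when it satisfies (\ref{constr}) and (\ref{compl}). Away from $\la=0$ these conditions hold by continuity.

Near $\la=0$, Eq.~(\ref{rauch}) shows that the total derivative of $T/\sqrt P$ with respect to $b$ is $X_\beta T_1/\sqrt P$. Also $T/\sqrt P$ vanishes when $b=\la$. Integrating in $b$, we find
\[
\pi\rho=\sqrt{(b-\la)(\la-\la_0)}\,H^-\quad(\la\le b),\qquad
\varphi=\tfrac23(\la-b)^{3/2}\sqrt{\la-\la_0}\,H^+\quad(\la\ge b),
\]
where, with $X_\beta$ and $A$ taken at $\beta=\la+s(b-\la)$,
\begin{equation}\label{Hpm}
\begin{split}
H^-&=-\frac12\int_0^1X_\beta\sqrt{\frac{\la-A}{\la-\la_0}}\,\Big(1+\frac{\la-\beta}{\la-A}\Big)\frac{ds}{\sqrt s},\\
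H^+&=-\frac32\int_0^1X_\beta\sqrt{\frac{\la-A}{\la-\la_0}}\,\sqrt s\,ds .
\end{split}
\end{equation}
We need $H^-\ge0$ for $\la\le b$ and $H^+\ge0$ for $\la\ge b$. Strict inequalities give a regular point. They hold for $t\le0$, except at the apex.

Let $t>0$. The functions $H^\pm$ are smooth, and by (\ref{X})
\[
H^-=\tfrac15(8\la^2+4\la b+3b^2)-\tfrac32t+\dots,\qquad
H^+=\tfrac3{35}(8\la^2+12\la b+15b^2)-\tfrac32t+\dots,
\]
up to terms of third order in $\la,b,\sqrt t$. Both are strictly convex in $\la$. To leading order, the minimum of $H^-$ is $\frac12b^2-\frac32t$, at $\la=-b/4$. The minimum of $H^+$ is $\frac9{10}b^2-\frac32t$, at $\la=-3b/4$. There are three cases.

If $|b|\le\frac12\sqrt t$, then $H^\pm<0$ at $\la=b$, and the conditions fail.

If $b\ge\frac12\sqrt t$, the minimum of $H^-$ lies in the band. It increases with $b$ and vanishes at one value $b^-\sim\sqrt{3t}$. For $b\ge b^-$ we also have $H^+>0$. So the conditions hold exactly for $b\ge b^-$.

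If $b\le-\frac12\sqrt t$, the minimum of $H^+$ lies outside the band. It increases with $|b|$ and vanishes at one value $b^+\sim-\sqrt{5t/3}$. For $\la\le b\le b^+$, the function $H^-$ is at least its value at $\la=b$, which is positive. So the conditions hold exactly for $b\le b^+$.

On both admissible ranges $X_\beta<0$. Put
\begin{equation}\label{edges}
x^\pm(t)=X(b^\pm(t),t).
\end{equation}
Then the points with $x<x^-$ or $x>x^+$ are regular, with $g=0$.

For $x^-<x<x^+$ the set $I_0\cup\mathrm{supp}\,\rho$ cannot be an interval, since the minimizer would then be one of the functions just excluded. So this set has a gap $(\la_2,\la_3)$ and a largest point $\la_4>\la_3$. By continuity all three points are close to 0, and all are zeros of $Z$. In the gap $Z=\varphi'^2$ has a further zero, at least double, by Rolle's theorem. At the apex, however, $Z=\la(\la-\la_0)(H^-)^2$ has a zero of order exactly five. Hence $Z$ has at most five zeros near 0, counted with multiplicity, and we have found them all. It follows that $\la_2,\la_3,\la_4$ are simple zeros and that $\varphi>0$ in the gap. So $(x,t)$ is regular, with $g=1$.

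To recover the solution of \cite{EGK}, let $A\equiv\la_0$ and $X=\frac12(3\beta+\la_0)t-\beta^3$ near the apex. For one band, $T(b)=0$ reads $\int_{\la_0}^b\theta'(s)\sqrt{(s-\la_0)/(b-s)}\,ds=0$. This equation yields the same $X$ if $Q$ is replaced by
\[
Q_*=\tfrac1{35}\big(16\la^4-8\la_0\la^3-2\la_0^2\la^2-\la_0^3\la\big).
\]
By (\ref{Hpm}), the one-band functions $\varphi,\rho$ for $Q$ and $Q_*$ agree near 0. So the harmonic extension of $Q-Q_*$ from $[\la_0,0]$ equals $Q-Q_*$ on the axis near 0 and has no density there. It therefore contributes nothing to $\Theta_1$. Evaluating (\ref{W}) for $Q_*$ by residues, we get
\[
W=-\tfrac{16}{35}W^{(3)}+\tfrac8{35}\la_0W^{(2)}+\tfrac2{35}\la_0^2W^{(1)}+\tfrac1{35}\la_0^3,\qquad
\frac{\la^2}{\sqrt P}=\sum_k\frac{W^{(k)}}{\la^k}.
\]
With this $W$, Eqs.~(\ref{hod}) are the solution obtained in \cite{EGK}.

\subsection{Motion of the edges of the bore}

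The exact laws of motion are given by (\ref{edges}) and the equations $H^\pm=\prt_\la H^\pm=0$. To expand them one order further, we keep $-X_\beta=3\beta^2-\frac32t-4D\beta^3$ in (\ref{Hpm}). To this order the factor $\sqrt{(\la-A)/(\la-\la_0)}$ equals 1, and the bracket in $H^-$ equals $1+s(b-\la)/\la_0$. Since $H^\pm$ are stationary in $\la$, the third-order terms may be evaluated at $\la=-b/4$ for $H^-$ and at $\la=-3b/4$ for $H^+$. The integrals give
\begin{align*}
\tfrac32t&=\tfrac12b^2+\Big(\frac5{21\la_0}-\frac37D\Big)b^3+O(b^4)&&\text{at }b=b^-,\\
\tfrac32t&=\tfrac9{10}b^2-\tfrac{11}{15}Db^3+O(b^4)&&\text{at }b=b^+ .
\end{align*}
Hence, up to $O(t^{3/2})$,
\[
b^-=\sqrt{3t}+\Big(\frac97D-\frac5{7\la_0}\Big)t,\qquad b^+=-\sqrt{\frac{5t}3}+\frac{55}{81}Dt .
\]
Substitution into (\ref{X}) completes the proof of our second result.

\begin{theorem}\label{T2}
Under the assumptions of Theorem \ref{T1}, let $\la_+$ break generically as in Section 5.1, with the normalization (\ref{norm}). In a neighbourhood of the breaking point, independent of $\ep$, the bore occupies exactly the region $x^-(t)<x<x^+(t)$, $t>0$, where
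\begin{align*}
x^-&=\frac{\la_0t}2-\frac{3\sqrt3}2\,t^{3/2}+\Big(\frac{75}{14\la_0}-\frac{9D}{14}-\frac{\kappa\la_0}4\Big)t^2+O(t^{5/2}),\\
x^+&=\frac{\la_0t}2+\frac16\sqrt{\frac53}\,t^{3/2}+\Big(\frac{65D}{162}-\frac{\kappa\la_0}4\Big)t^2+O(t^{5/2}).
\end{align*}
Throughout this region the hodograph equations (\ref{hod}) for the moving edges have a smooth solution with $\la_1<\la_2<\la_3<\la_4$. The exact solution $u^\ep,h^\ep$ equals the periodic wave (\ref{trace}), (\ref{cnoidal}) with $\vartheta=(x-Vt-W)/\ep$, up to $O(\ep)$. Outside the closure of the region it equals the dispersionless solution up to $O(\ep^2)$. Both estimates are locally uniform.
\end{theorem}

For $D=\kappa=0$ these laws reduce to those of \cite{EGK}. In general the gradient of the non-breaking invariant shifts both edges by $-\kappa\la_0t^2/4$.

The global assumptions do not restrict this local result. Take any shallow water flow which is smooth before a generic breaking point and has $h>0$ and $\kappa\ne0$ there (or $\la_-$ constant). Use the base of a small triangle below that point as the initial line, and continue the data monotonically with small variation. Then (\ref{H}) holds, and $c$ stays bounded as the triangle shrinks. Breaking of $\la_-$ is covered by the reflection $x\to-x$, $u\to-u$.

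\section{Conclusion}

We have shown that the modulation theory of the KB system describes exact global solutions, in spite of the ill-posedness of the system. For monotone data satisfying (\ref{H}), the description holds at every time and almost every position, and includes the phases. Near a generic breaking point it gives a one-phase bore in which all four Riemann invariants may vary.

The results concern the solutions (\ref{uh}). We make no claim about arbitrary perturbations of their initial data, which can excite the short-wave instability. The estimates are also not uniform up to the breaking point or the edges of the bore. Finally, condition (\ref{H}) keeps the gaps away from the middle of the spectrum. There the group velocity appearing in (\ref{group}) is infinite and linear waves reach the instability threshold. Stronger bores and non-monotone data remain open.

\begin{thebibliography}{99}
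\bibitem{GP} A.V. Gurevich and L.P. Pitaevskii, Sov. Phys. JETP 38 (1974) 291.
\bibitem{LL} P.D. Lax and C.D. Levermore, Comm. Pure Appl. Math. 36 (1983) 253, 571, 809.
\bibitem{DVZ} P. Deift, S. Venakides and X. Zhou, Int. Math. Res. Not. (1997), no. 6, 285.
\bibitem{GK} T. Grava and C. Klein, Comm. Pure Appl. Math. 60 (2007) 1623.
\bibitem{Tian} F.-R. Tian, Comm. Pure Appl. Math. 46 (1993) 1093.
\bibitem{TY} F.-R. Tian and J. Ye, Comm. Pure Appl. Math. 52 (1999) 655.
\bibitem{DM} P. Deift and K.T.-R. McLaughlin, Mem. Amer. Math. Soc. 131 (1998), no. 624.
\bibitem{Kaup} D.J. Kaup, Prog. Theor. Phys. 54 (1975) 396.
\bibitem{EGP} G.A. El, R.H.J. Grimshaw and M.V. Pavlov, Stud. Appl. Math. 106 (2001) 157.
\bibitem{EGK} G.A. El, R.H.J. Grimshaw and A.M. Kamchatnov, Stud. Appl. Math. 114 (2005) 395; arXiv:nlin/0412060.
\bibitem{EGK2} G.A. El, R.H.J. Grimshaw and A.M. Kamchatnov, Chaos 15 (2005) 037102.
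\bibitem{CIKP} T. Congy, S.K. Ivanov, A.M. Kamchatnov and N. Pavloff, Chaos 27 (2017) 083107.
\bibitem{GW} R. Gong and D.-S. Wang, Physica D 439 (2022) 133398.
\bibitem{ABM} D.M. Ambrose, J.L. Bona and T. Milgrom, Indiana Univ. Math. J. 68 (2019) 1173.
\bibitem{NZ} P.V. Nabelek and V.E. Zakharov, Physica D 409 (2020) 132478.
\bibitem{KS} C. Klein and J.-C. Saut, EMS Surv. Math. Sci. 12 (2025) 215.
\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K.T.-R. McLaughlin, S. Venakides and X. Zhou, Comm. Pure Appl. Math. 52 (1999) 1335.
\bibitem{MM} K.T.-R. McLaughlin and P.D. Miller, Int. Math. Res. Not. (2008), rnn075.
\bibitem{MY} V.B. Matveev and M.I. Yavor, Ann. Inst. H. Poincar\'e A 31 (1979) 25.
\bibitem{SY} M. Sodin and P. Yuditskii, J. Geom. Anal. 7 (1997) 387.
\bibitem{KMo} A.B.J. Kuijlaars and M.Y. Mo, Comput. Methods Funct. Theory 11 (2011) 161; arXiv:0909.5626.
\bibitem{DZZ} S. Dyachenko, D. Zakharov and V. Zakharov, Physica D 333 (2016) 148.
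\bibitem{Caf} L.A. Caffarelli, Comm. Partial Differential Equations 4 (1979) 1067.
\bibitem{Gui} N. Guillen, Calc. Var. Partial Differential Equations 36 (2009) 533.
\bibitem{DKM} P. Deift, T. Kriecherbauer and K.T.-R. McLaughlin, J. Approx. Theory 95 (1998) 388.
\bibitem{KM} A.B.J. Kuijlaars and K.T.-R. McLaughlin, Comm. Pure Appl. Math. 53 (2000) 736.
\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, Arch. Ration. Mech. Anal. 240 (2021) 419.
\bibitem{CF} G. Colombo and A. Figalli, arXiv:2412.15825.
\bibitem{FFM} H. Flaschka, M.G. Forest and D.W. McLaughlin, Comm. Pure Appl. Math. 33 (1980) 739.
\bibitem{Kr} I.M. Krichever, Funct. Anal. Appl. 22 (1988) 200.
\bibitem{Tsarev} S.P. Tsarev, Soviet Math. Dokl. 31 (1985) 488.
\end{thebibliography}

\end{document}
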